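# An elementary proof of the structure theorem for finite commutative automorphic loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Decomposition, Odd Order, Lagrange and Cauchy Theorems of Jedlička, Kinyon and Vojtěchovský for finite commutative automorphic loops. The proof uses no machine-derived calculations, no Bruck loops and no Lie rings. It also avoids the Feit–Thompson theorem. The only nontrivial result quoted from group theory is Baer's theorem on Engel elements.

## 1. Introduction

A loop is *automorphic* if its inner mappings are automorphisms. We prove the main theorem of [JKV] in full.

**Theorem** (Jedlička, Kinyon, Vojtěchovský). *Let $Q$ be a finite commutative automorphic loop and let $p$ be a prime.*

- **(a)** *The elements of odd order form a normal subloop $K$, the elements of $2$-power order form a normal subloop $H$, and $Q=K\times H$. Moreover, $|K|$ is odd and $|H|$ is a power of $2$.*
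- **(b)** *If $|Q|$ is odd, then $Q$ is solvable.*
- **(c)** *If $Q$ is simple, then it is cyclic of odd prime order or has exponent $2$.*
- **(d)** *The order of every subloop, and so of every element, divides $|Q|$.*
- **(e)** *If $p$ divides $|Q|$, then $Q$ has an element of order $p$.*
- **(f)** *$|Q|$ is a power of $p$ if and only if every element has order a power of $p$.*

### Previous proofs

The proof in [JKV] has two difficult ingredients.

The first is a long series of equational lemmas, often obtained with the help of Prover9. They are needed for products of squares, for the elements of $2$-power order, and for the last step of (b). Eight more are needed for loops of exponent $2$.

The second is Glauberman's theory of Bruck loops of odd order [Gl]. In particular, (b) uses the solvability of these loops, which rests on the Feit–Thompson theorem.

Later work generalized the theorem but kept these ingredients.

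- Kinyon, Kunen, Phillips and Vojtěchovský [KKPV] extended the odd order results to noncommutative automorphic loops, and Greer [Gr] extended them to $\Gamma$-loops. Both use Glauberman's theorems, as does the streamlined account in [V].
- Grishkov, Kinyon and Nagy [GKN] proved that every finite commutative automorphic loop is solvable. They take (a), (b) and (c) from [JKV] as input, and also use the classification of finite simple groups. Their theorem is not used or reproved here.

### What is new

The contribution is the proof.

1. **Part (a) is proved from first principles, without the equational lemmas.** We use a ternary operation that is invariant under the multiplication group. The exponent $2$ case follows from one observation about permutations that swap two points. The squares form a subloop because they form an orbit.
2. **Part (b) is proved without the Feit–Thompson theorem.** We find an element $x\ne1$ with $L_{x^{-1}}=L_x^{-1}$ and show that $L_x$ is an Engel element of the multiplication group. To my knowledge, this is the first proof of (b) that does not depend on Feit–Thompson.

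Parts (c)–(f) then follow in a few lines.

Several ideas are borrowed. Lemma 1 and its proof are due to Bruck and Paige [BP]. The statements of Lemma 2, Proposition 3 and Lemma 4, and the use of iterated squares, come from [JKV]. The reflections $J_x$ below are the translations of the core in [KKPV, §3]. They also appear in [GKN, §2], where the Baer–Suzuki theorem is applied to them to study $2$-loops.

### Conventions and quoted facts

Throughout, $Q$ is a commutative automorphic loop. Put $L_x(y)=xy$ and $x\backslash y=L_x^{-1}(y)$. Let $G=\langle L_x:x\in Q\rangle$ be the multiplication group, and let $I$ be the stabilizer of $1$ in $G$. By hypothesis, $I\le\operatorname{Aut}Q$.

Maps are composed from right to left. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Longer commutators are left-normed.

We use the following basic facts about loops [Br, BP].

- A subloop is normal if and only if it is $I$-invariant. The normal subloops are exactly the blocks of $G$ containing $1$. In particular, if $G$ normalizes a group of permutations of $Q$, then the orbit of $1$ under that group is a normal subloop.
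- If $N$ is normal, then $|Q|=|N|\,|Q/N|$, and $Q$ is solvable when $N$ and $Q/N$ are.
- If $K,H$ are normal, $K\cap H=\{1\}$ and $KH=Q$, then $Q=K\times H$.
- Subloops and quotients of automorphic loops are automorphic.

We also use one elementary textbook theorem.

**Baer's theorem** [R, 12.3.7]. *Let $t$ be an element of a finite group. Suppose that for every element $g$, some commutator $[g,t,\dots,t]$ is trivial. Then $t$ lies in a nilpotent normal subgroup.*

## 2. A ternary operation and reflections

If $\alpha$ is an automorphism of $Q$, then its fixed points form a subloop, and $\alpha L_x\alpha^{-1}=L_{\alpha(x)}$. In particular, *an automorphism that fixes $x$ commutes with $L_x$.*

**Lemma 1.** *The subloop $\langle x\rangle$ generated by $x$ is a cyclic group, and the translations by its elements commute.*

*Proof.* We have $L_uL_v=L_vL_u$ if and only if $u(yv)=(uy)v$ for all $y$. This says that $v$ is fixed by all the inner mappings $L_{uy}^{-1}L_uL_y$. Hence $C(u)=\{v:L_uL_v=L_vL_u\}$ is a subloop.

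Let $u\in\langle x\rangle$. Since $x\in C(x)$, we get $u\in C(x)$. So $x\in C(u)$, and $\langle x\rangle\subseteq C(u)$. This proves both claims. ∎

Transport the multiplication from the base point $1$ to a base point $e$:
$$m(x,e,y)=e\big((e\backslash x)(e\backslash y)\big)=L_eL_{e\backslash x}L_e^{-1}(y).$$
Then
$$m(x,e,y)=m(y,e,x),\quad m(x,x,y)=y,\quad m(x,1,y)=xy,\quad m(1,e,y)=e^{-1}y, \tag{1}$$
where the last equality uses Lemma 1.

For $g\in G$, the map $L_{g(e)}^{-1}gL_e$ fixes $1$, so it is an automorphism. It sends $e\backslash x$ to $g(e)\backslash g(x)$. Therefore
$$g\big(m(x,e,y)\big)=m\big(g(x),g(e),g(y)\big)\qquad(g\in G). \tag{2}$$

**Lemma 2.** *The inversion map $J:x\mapsto x^{-1}$ is an automorphism.*

*Proof.* By (1), and by (2) with $g=L_x$,
$$(xy)^{-1}x=m(1,xy,x)=x\cdot m(x^{-1},y,1)=x(y^{-1}x^{-1}).$$
Now cancel $x$. ∎

Thus $L_x^J=L_{x^{-1}}$. Also, $J$ commutes with every automorphism. Define the *reflection at $x$* by $J_x=L_xJL_x^{-1}$. Then
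$$J_x^2=\mathrm{id},\qquad J_x(1)=x^2,\qquad J_x(xy)=xy^{-1}. \tag{3}$$

If $g\in G$ or $g=J$, then $gL_x=L_{g(x)}\alpha$ for some automorphism $\alpha$. Hence
$$gJ_xg^{-1}=J_{g(x)}\qquad(g\in\langle G,J\rangle). \tag{4}$$

## 3. The decomposition

**Proposition 3.** *If $x^2=1$ for all $x\in Q$, then the set $Q$ carries the structure of an elementary abelian $2$-group. In particular, if $Q$ is finite, then $|Q|$ is a power of $2$.*

*Proof.* By (1), $m(1,e,y)=ey=m(e,1,y)$. Since $G$ is transitive, (2) gives $m(x,e,y)=m(e,x,y)$ for all $x$. So $m$ is symmetric in all three variables.

Put $\sigma_{x,y}(z)=m(x,y,z)$. Then $\sigma_{x,y}=\sigma_{y,x}$ lies in $G$ and swaps $x$ and $y$. By (2), $g\sigma_{x,y}g^{-1}=\sigma_{g(x),g(y)}$ for $g\in G$.

For any $t$, the permutation $\sigma_{t,x}^{-1}\sigma_{t,y}$ also swaps $x$ and $y$. Indeed, it acts by $x\mapsto m(t,x,y)\mapsto y$ and $y\mapsto t\mapsto x$. Therefore
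$$\sigma_{t,x}^{-1}\sigma_{t,y}\ \text{ commutes with }\ \sigma_{x,y}. \tag{5}$$

Define $x+y=\sigma_{x,y}^{-1}(1)$, the unique $w$ with $m(x,y,w)=1$. This operation is commutative, has neutral element $1$, and satisfies $x+x=1$. It remains to prove associativity.

Fix $x,y,z$. Put $A=\sigma_{y,z}$, $B=\sigma_{x,z}$, $C=\sigma_{x,y}$, and define maps $Q\to Q$ by
$$f_1(t)=\sigma_{t,x}^{-1}\big(m(t,y,z)\big),\quad f_2(t)=\sigma_{t,y}^{-1}\big(m(t,x,z)\big),\quad f_3(t)=\sigma_{t,z}^{-1}\big(m(t,x,y)\big).$$
By (5),
$$\sigma_{t,x}^{-1}\sigma_{t,y}=C\sigma_{t,x}^{-1}\sigma_{t,y}C^{-1}=\sigma_{C(t),y}^{-1}\,\sigma_{C(t),x}.$$
Evaluating at $z$ gives $f_1=f_2C$. Permuting the roles of $x,y,z$ gives $f_2=f_3A$, $f_1=f_3B$ and $f_2=f_1C$.

By (5) again, $A^{-1}B$ commutes with $C$. Hence
$$f_1A^{-1}B=f_2CA^{-1}B=f_2A^{-1}BC=f_3BC=f_1C=f_2.$$
Evaluating at $x+z=B^{-1}(1)$ gives $f_1(y+z)=f_2(x+z)$, that is,
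$$(y+z)+x=(x+z)+y.$$
Since $+$ is commutative, this is associativity. ∎

**Lemma 4.** *The squares form a normal subloop of $Q$.*

*Proof.* We claim that for all $a,b,z\in Q$ there is $c\in Q$ with $J_aJ_b(z)=J_c(z)$. By (4) we may assume $a=1$. Writing $z=bc$, we get from (3)
$$JJ_b(bc)=(bc^{-1})^{-1}=cb^{-1}=J_c(bc),$$
as claimed.

Taking $z=1$ shows that the set of squares $\{J_c(1):c\in Q\}$ is the orbit of $1$ under the group generated by the reflections. By (4), $G$ normalizes this group. ∎

**Proof of (a).** Let $K_n=\{x^{2^n}:x\in Q\}$ and $H_n=\{x\in Q:x^{2^n}=1\}$.

Repeated use of Lemma 4 shows that $K_n$ is a subloop. The set $H_1$ is the subloop of fixed points of $J$. These subloops are invariant under automorphisms, so they are normal.

Inductively, $H_{n+1}$ is the preimage in $Q$ of $H_1(Q/H_n)$, so it is a normal subloop. Proposition 3 applies to each $H_{n+1}/H_n$. Hence each $|H_n|$ is a power of $2$.

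For large $n$ we have $K_n=K$ and $H_n=H$. Clearly $K\cap H=\{1\}$. Factoring each $x$ inside the cyclic group $\langle x\rangle$ shows that $KH=Q$. So $Q=K\times H$.

Finally, $|K|$ is odd because $J$ pairs off the nonidentity elements of $K$. ∎

## 4. Loops of odd order

Since $L_xL_y(1)=L_yL_x(1)$, every commutator $[L_x,L_y]$ lies in $I$. We need one identity for these commutators.

**Lemma 5.** $[L_x,L_{y^{-1}}]=[L_x,L_y]^{-1}$.

*Proof.* Put $a=L_x$, $b=L_y$, $\bar b=L_{y^{-1}}$ and $\ell=L_{xy}$. The three maps
$$\ell^{-1}ab,\qquad \ell^{-1}ba,\qquad \ell^{-1}a\bar b^{-1}$$
fix $1$, so they are automorphisms.

The first fixes $x$, because $x(yx)=(xy)x$. Likewise the second fixes $y$, and hence $y^{-1}$. The third acts by $(xy)^{-1}\mapsto x^{-1}\mapsto1\mapsto(xy)^{-1}$, so it fixes $xy$.

Thus the three maps commute with $a$, $\bar b$ and $\ell$, respectively. Equivalently,
$$\ell a\ell^{-1}=(ab)a(ab)^{-1},\qquad \ell\bar b\ell^{-1}=(ba)\bar b(ba)^{-1},\qquad \ell a\bar b^{-1}\ell^{-1}=a\bar b^{-1}.$$
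Substituting the first two equations into the third gives
$$ab\cdot a[b,a]\bar b^{-1}a^{-1}\cdot b^{-1}=a\bar b^{-1}.$$
Since $b$ and $\bar b$ commute, this reduces to $a[b,a]\bar b^{-1}a^{-1}=\bar b^{-1}$. That is, $[b,a]=[a,\bar b]$. ∎

For the rest of this section, **$Q$ is finite of odd order.** By (a), every element has odd order. So squaring is injective, and $1$ is the only fixed point of $J$. Moreover,
$$J_u(w)=J_v(w)\ \text{ for some }w\quad\Longrightarrow\quad u=v. \tag{6}$$
Indeed, by (4) we may assume $w=1$, and then the hypothesis reads $u^2=v^2$.

Put
$$X=\{x\in Q:L_{x^{-1}}=L_x^{-1}\}.$$
This set is invariant under all automorphisms, including $J$.

**Lemma 6.** *If $Q\neq\{1\}$, then $X\ne\{1\}$.*

*Proof.* Let $x,y\in Q$. Keep the notation $a,b,\bar b$ from Lemma 5, and put $c=[a,b]\in I$. We show that
$$g=(c^{\bar b})^{-1}c^b$$
is the translation by an element of $X$.

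*Step 1: $g^J=g^{-1}$, and both $bg$ and $bg^{-1}$ are translations.*

We have $a^b=ac$ and, by Lemma 5, $a^{\bar b}=ac^{-1}$. Therefore
$$ac^{-1}c^{\bar b}=a^{b\bar b}=a^{\bar bb}=ac\,(c^b)^{-1}, \tag{7}$$
which gives $c^{\bar b}c^b=c^2$. Conjugation by $J$ fixes $c$ and interchanges $c^b$ and $c^{\bar b}$. It follows that $g^J=g^{-1}$, and that $c^b$ and $c^{\bar b}$ commute.

So the automorphism $h=c^2=c^{\bar b}c^b$ commutes with $g$, and $h^b=(c^b)^2=gh$. This gives $hbh^{-1}=bg$ and then $h^{-1}bh=bg^{-1}$. Both are translations, because $h$ is an automorphism.

*Step 2: $g=L_d$ with $d\in X$.*

Put $d=g(1)$. By (4), $J_d=gJg^{-1}=Jg^{-2}$. Fix $z\in Q$ and define $u$ by $g(z)=du$. By (3),
$$g^{-1}(z)=g^{-2}(du)=JJ_d(du)=d^{-1}u=J_u(du).$$
So $J_u$ swaps $g(z)$ and $g^{-1}(z)$.

By (3), every translation $L$ satisfies $J_zL(z)=L^J(z)$. Taking $L=bg^{\pm1}$ gives
$$J_z\,b\,g^{\pm1}(z)=\bar b\,g^{\mp1}(z).$$
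So $f=\bar b^{-1}J_zb$ also swaps $g(z)$ and $g^{-1}(z)$. Hence so does $fJ_uf^{-1}=J_{f(u)}$, and (6) gives $f(u)=u$. This means
$$J_z(yu)=y^{-1}u=J_u(yu),$$
so $u=z$ by (6). Thus $g=L_d$, and $L_{d^{-1}}=g^J=g^{-1}$. Therefore $d\in X$.

*Step 3: conclusion.*

Suppose $X=\{1\}$. Then $g=\mathrm{id}$, so $c^b=c^{\bar b}=(c^b)^J$. Hence $c^b$ fixes the unique fixed point $1$ of $J$, which says that $c(y)=y$. So $c$ commutes with $\bar b$, and (7) gives $a^{b\bar b}=a$.

Since $x$ was arbitrary, $b\bar b$ is central in the transitive group $G$. It fixes $1$, so it is trivial. Thus every $y$ lies in $X$, and $Q=\{1\}$. ∎

**Lemma 7.** *Let $x\in X$ and $t=L_x$. Then $[g,t,t,t,t]=\mathrm{id}$ for all $g\in G$.*

*Proof. Step 1: $t$ has odd order, and*
$$[L_w,t,t]=\mathrm{id}\qquad\text{for all }w\in Q. \tag{8}$$

Put $c=[L_w,t]$. Then $L_w^t=L_wc$, and $L_w^{t^{-1}}=L_wc^{-1}$ by Lemma 5. Conjugating the second equation by $t$ gives $L_w=L_wc\,(c^t)^{-1}$. This proves (8).

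Since $c$ fixes $1$ and commutes with $t$, it fixes every power $x^k$. This says that $wx^{k+1}=x(wx^k)$ for all $w$. Hence $L_{x^k}=t^k$ for $k\ge0$, and $t$ has odd order.

*Step 2: the conjugates of $t^{-1}$.*

Write $g=\alpha L_y$ with $\alpha\in I$ and $y\in Q$. Put
$$s=(t^{-1})^g,\qquad v=(t^{-1})^\alpha,\qquad h=[v,L_y],\qquad \kappa=[t,v].$$
Here $v$ is the translation by $\alpha^{-1}(x^{-1})\in X$. So $h,\kappa\in I$, and Step 1 applies to $v$ as well as to $t$.

Thus $s=v^{L_y}=vh=hv$, and $\kappa$ commutes with both $t$ and $v$. In particular $[t^i,v^j]=\kappa^{ij}$, so $\kappa$ has odd order.

*Step 3: $\kappa^h$ commutes with $t$.*

By (3), the permutation $r=v$ satisfies
$$J_zr(z)=r^{-1}(z)\qquad\text{for all }z\in Q.$$
By (4), this property passes to conjugates in $\langle G,J\rangle$. Apply it at $z=x$ to $s=vh$ and to $s^J=v^{-1}h$. We obtain
$$vJ_xv\big(h(x)\big)=h^{-1}(x)=v^{-1}J_xv^{-1}\big(h(x)\big).$$
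Hence $(vJ_xv)^2$ fixes $h(x)$. Since $J$ inverts $t$ and $v$, we have $J_x=t^2J$ and
$$(vJ_xv)^2=vt^2v^{-2}t^{-2}v=\kappa^{-4}.$$
As $\kappa$ has odd order, $\kappa$ fixes $h(x)$. So the automorphism $\kappa^h$ fixes $x$, and therefore commutes with $t$.

*Step 4: conclusion.*

We have $t^s=t^{vh}=t^h\kappa^h$. So
$$s_1:=(t^{-1})^s=(\kappa^h)^{-1}L_w,\qquad\text{where } w=h^{-1}(x^{-1}).$$
By Step 3, $[s_1,t]=[L_w,t]$.

Now $[g,t]=st$ and $[s,t]=s_1t$, and $[rt,t]=[r,t]^t$ for every $r\in G$. Therefore, by (8),
$$[g,t,t,t,t]=[s,t,t,t]^t=[s_1,t,t]^{t^2}=[L_w,t,t]^{t^2}=\mathrm{id}.\qquad∎$$

**Proof of (b).** Normal subloops and quotients of $Q$ have odd order. By induction, it suffices to show that a simple $Q$ of odd order is an abelian group.

Simplicity implies that every nontrivial normal subgroup of $G$ is transitive. An element of $I$ that centralizes a transitive group is trivial.

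By Lemmas 6 and 7 and Baer's theorem, some translation $t\ne\mathrm{id}$ lies in a nilpotent normal subgroup $F$ of $G$. The center of $F$ is nontrivial and normal in $G$, so it is transitive. Hence $F\cap I$ is trivial.

Every $[L_w,t]$ lies in $F\cap I$, so $t$ is central in $G$. Then $\langle t\rangle$ is transitive and centralized by $I$, so $I$ is trivial. Thus $L_xL_y=L_{xy}$ for all $x,y$, and $Q$ is an abelian group. ∎

## 5. The remaining assertions

Now let $Q$ be any finite commutative automorphic loop.

**Proof of (c).** The normal subloop $H_1=\{x:x^2=1\}$ is either $Q$ or $\{1\}$. In the first case, $Q$ has exponent $2$. In the second case, $Q$ has odd order by (a). It is then a simple abelian group by (b), so it is cyclic of odd prime order. ∎

**Proof of (d) and (e).** Use induction on $|Q|$, the case $|Q|=1$ being trivial. For simple $Q$, both statements follow from (c) and from Proposition 3, applied to $Q$ and its subloops.

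Otherwise, let $N$ be a proper nontrivial normal subloop and let $\pi:Q\to Q/N$ be the quotient map.

For a subloop $S$ we have $|S|=|S\cap N|\,|\pi(S)|$. By induction, this divides $|N|\,|Q/N|=|Q|$.

If $p$ divides $|Q|$, then by induction $N$ or $Q/N$ has an element of order $p$. In either case some $x\in Q$ has order divisible by $p$, and the cyclic group $\langle x\rangle$ contains an element of order $p$. ∎

**Proof of (f).** If $|Q|$ is a power of $p$, then so is the order of every element, by (d). If a prime $q\ne p$ divides $|Q|$, then (e) gives an element of order $q$. ∎
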